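\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Claim}{Claim}
\allowdisplaybreaks

\begin{document}

\title{Forward and backward uniqueness for the ``viscous incompressible fluid + rigid bodies'' system with rough boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bravin proved in \cite{Bra} that weak solutions describing one smooth rigid body in a smooth planar container filled with a viscous fluid, with Navier conditions and constant friction, are unique up to the first contact. We prove uniqueness for any finite number of Lipschitz bodies in a Lipschitz container, with any measurable friction coefficient with values in $[0,\infty]$. Under no-slip conditions the shapes need no regularity at all. We also show that the solution is Lipschitz stable with respect to the initial velocity, that the trajectories of the bodies are real analytic, and that the state at one time determines the past. In 3D the corresponding results hold under a Prodi--Serrin condition.
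\end{abstract}

\section*{Introduction}

We consider rigid bodies which move freely in a bounded container $\Omega$ filled with a viscous incompressible fluid. The fluid obeys the Navier--Stokes equations and the bodies obey Newton's laws, so the fluid domain is one of the unknowns. We ask whether the initial state determines a finite energy solution as long as no contact occurs. After a contact uniqueness can fail, see \cite{Sta}.

For no-slip conditions, weak solutions were constructed in \cite{GLS}, \cite{SMST}, \cite{Fei}, among other works, and Glass and Sueur \cite{GS} proved their uniqueness in 2D. For Navier slip-with-friction conditions, existence up to contact is due to G\'erard-Varet and Hillairet \cite{GH}, and Bravin \cite{Bra} proved the energy equality and uniqueness in 2D. Weak-strong uniqueness with slip on the body was obtained in \cite{CNM}. The most general uniqueness theorem that we know is due to Muha, Ne\v{c}asov\'a and Rado\v{s}evi\'c \cite{MNR}. It states that in 3D, with slip or no-slip on the body and boundaries of class $C^{2,1}$, a solution in $L^r_tL^s_x$ with $2/r+3/s=1$ and $3<s<\infty$ is unique among Leray--Hopf solutions. In \cite{MNR2} the same authors show, for smooth boundaries and no-slip conditions, that such a solution is $C^\infty$ for positive times if the acceleration of the body is assumed to be bounded.

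These uniqueness theorems concern one body and regular boundaries, and their proofs use second derivatives of the velocity up to the boundary. In \cite{GS} and \cite{Bra} the key estimate is $tu\in L^{4/3}_tW^{2,4/3}_x$. Such regularity is already lost at a convex corner. In a sector of opening $\gamma\in[2\pi/3,\pi)$, the field $\nabla^\perp(r^{\pi/\gamma}\sin(\pi\theta/\gamma))$ solves the steady Stokes and Navier--Stokes equations with frictionless slip. Near the vertex it belongs to $H^1$ but not to $W^{2,4/3}$. We refer to \cite{BS} for the boundary regularity that Stokes estimates with Navier conditions require.

We give a proof which uses neither elliptic regularity nor the pressure. It yields the energy equality (Theorem \ref{th:energy}) and uniqueness with a stability estimate (Theorem \ref{th:unique}) for several Lipschitz bodies with measurable friction, and for arbitrary shapes in the no-slip case. In 3D it also covers the classes $L^2_tL^\infty_x$ and $C_tL^3_x$. We then prove that the motion of the bodies is analytic in time, with no assumption on their acceleration, and we deduce backward uniqueness (Theorem \ref{th:back}). To our knowledge Theorem \ref{th:back} is new even for one smooth body. For a perfect fluid with analytic boundaries, analyticity of the motion was proved in \cite{GST}.

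The main new step is Lemma \ref{lem:reg}: after a change of variables, $t$ times the time derivative of the velocity belongs to the energy space. We obtain it by comparing the solution with its dilations in time. The other ideas are borrowed as follows. The change of variables is a variant of those of \cite{IW}, \cite{Tak}. That a weight $t$ is harmless, because two bodies with the same initial position are at distance $O(t)$, was observed in \cite{GS}. Differentiating Galerkin approximations in time to avoid boundary regularity is classical in fixed domains, see \cite{Lad}, and the splitting in Section \ref{sec:dil} is the one used for $K$-functionals \cite{BL}. Analyticity is proved by the parameter trick of Masuda \cite{Mas} and Angenent \cite{Ang}, in the localized form of \cite{EPS}.

\section{Setting}

\subsection{The ``viscous incompressible fluid + rigid bodies'' system}

Let $d\in\{2,3\}$ and let $\Omega\subset\R^d$ be bounded and open. Let $S_1,\dots,S_N\subset\R^d$ be compact sets of positive measure, with densities $\rho_i\in L^\infty(S_i)$ bounded below by a positive constant. All our results hold in each of the following two cases.
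\begin{itemize}
\item[(L)] $\Omega$ is a Lipschitz domain and each $S_i$ is the closure of a Lipschitz domain. A measurable friction coefficient $\alpha$ with values in $[0,\infty]$ is given on $\partial\Omega$ and on each $\partial S_i$.
\item[(D)] Nothing more is assumed on $\Omega$ and $S_i$, and the no-slip condition is imposed everywhere.
\end{itemize}

A configuration is a family $q=(q_1,\dots,q_N)$ of maps $q_i(y)=h_i+Q_iy$ with $h_i\in\R^d$ and $Q_i\in SO(d)$. Distances between configurations are Euclidean distances between the $(h_i,Q_i)$. We set
\[
\mathcal S_i(q)=q_i(S_i),\qquad \F(q)=\Omega\setminus\bigcup_i\mathcal S_i(q),
\]
and we call $\mathcal Q$ the open set of configurations for which the $\mathcal S_i(q)$ are pairwise disjoint subsets of $\Omega$. The density $\rho_q$ equals $1$ on $\F(q)$ and $\rho_i\circ q_i^{-1}$ on $\mathcal S_i(q)$. The friction coefficient on $\partial\mathcal S_i(q)$ is $\alpha\circ q_i^{-1}$, which we still write $\alpha$.

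Let $\mathcal R$ be the space of rigid fields $x\mapsto\ell+Ax$ with $A^T=-A$. If $u$ is rigid on each body, $u_i\in\mathcal R$ denotes its restriction to $\mathcal S_i(q)$. In case (L), $[u]$ denotes the trace of $u|_{\F(q)}$ on $\partial\Omega$, and this trace minus $u_i$ on $\partial\mathcal S_i(q)$. With $2D(u)=\nabla u+\nabla u^T$, $\Sigma=2D(u)-p\Id$ and $n$ the normal pointing out of the fluid, the system is
\begin{equation}\label{system}
\begin{aligned}
&\partial_tu+(u\cdot\nabla)u+\nabla p=\Delta u,\quad \div u=0 &&\text{in }\F(q(t)),\\
&[u]\cdot n=0,\quad (D(u)n)_{\rm tan}=-\alpha[u] &&\text{on }\partial\F(q(t)),\\
&\int_{\mathcal S_i(q)}\rho_q\big(\partial_tu_i+(u_i\cdot\nabla)u_i\big)\cdot\xi=-\int_{\partial\mathcal S_i(q)}\Sigma n\cdot\xi &&\text{for all }\xi\in\mathcal R,\\
&q_i'=u_i\circ q_i,\qquad (q,u)|_{t=0}=(q_0,u_0).
\end{aligned}
\end{equation}
Where $\alpha=\infty$, and everywhere in case (D), the boundary condition means that the fluid adheres to the boundary.

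\subsection{Definition of weak solutions}

Let $q\in\mathcal Q$. In case (L), $V(q)$ is the space of $u\in L^2(\Omega)$ which are rigid on each body and satisfy
\[
u|_{\F(q)}\in H^1(\F(q)),\quad \div u=0\text{ in }\F(q),\quad [u]\cdot n=0,\quad \int_{\partial\F(q)}\alpha|[u]|^2<\infty,
\]
with the convention $\infty\cdot0=0$. In case (D), $V(q)$ is the space of divergence-free $u\in H^1_0(\Omega)$ which are rigid almost everywhere on each body, and all boundary integrals are omitted. We define
\begin{gather*}
\|u\|_{V(q)}^2=\int_\Omega|u|^2+\int_{\F(q)}|\nabla u|^2+\int_{\partial\F(q)}\alpha|[u]|^2,\\
\mathcal D_q(u,\varphi)=2\int_{\F(q)}D(u):D(\varphi)+2\int_{\partial\F(q)}\alpha[u]\cdot[\varphi].
\end{gather*}
Then $V(q)$ is a separable Hilbert space. Let $H(q)$ be its closure in $L^2(\Omega)$.

In case (L), $H(q)$ is the usual space of all $u\in L^2_\sigma(\Omega)$ which are rigid on each body. Indeed, subtract from such a $u$ a divergence-free field in $C_c^\infty(\Omega)$ equal to $u_i$ near each $\mathcal S_i(q)$. The remainder vanishes on the bodies and is orthogonal to $\nabla H^1(\F(q))$, so it is a limit of divergence-free fields in $C_c^\infty(\F(q))$.

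Given a Lipschitz path $q:[0,T]\to\mathcal Q$, a \emph{test function} is a measurable $\varphi$, vanishing for $t$ near $T$, such that $\varphi(t)\in V(q(t))$ with essentially bounded norm, $\varphi_i\in H^1(0,T;\mathcal R)$, and $\partial_t\varphi$ is square integrable on the open set $\{(t,x):0<t<T,\ x\in\F(q(t))\}$.

\begin{Definition}\label{def}
Let $q_0\in\mathcal Q$ and $u_0\in H(q_0)$. A weak solution of \eqref{system} on $[0,T]$ is a pair $(q,u)$ such that
\begin{itemize}
\item $q:[0,T]\to\mathcal Q$ is Lipschitz, $q(0)=q_0$, and $q_i'=u_i\circ q_i$ for almost every $t$;
\item $u\in L^\infty(0,T;L^2(\Omega))$, $u(t)\in V(q(t))$ for almost every $t$, and $\int_0^T\|u\|^2_{V(q)}<\infty$;
\item for every test function $\varphi$,
\begin{multline}\label{weak}
-\int_0^T\!\!\int_{\F(q)}u\cdot\big(\partial_t\varphi+(u\cdot\nabla)\varphi\big)-\sum_i\int_0^T\!\!\int_{\mathcal S_i(q)}\rho_q\,u_i\cdot\partial_t\varphi_i\\
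+\int_0^T\mathcal D_q(u,\varphi)=\int_\Omega\rho_{q_0}u_0\cdot\varphi(0).
\end{multline}
\end{itemize}
It is a Leray--Hopf solution if $\mathcal E(t)=\frac12\int_\Omega\rho_{q(t)}|u(t)|^2$ satisfies, for almost every $t$,
\begin{equation}\label{EI}
\mathcal E(t)+\int_0^t\mathcal D_q(u,u)\le\mathcal E(0)=\frac12\int_\Omega\rho_{q_0}|u_0|^2.
\end{equation}
\end{Definition}

We show in Section \ref{sec:chart} that $u$ has a weakly continuous representative in $L^2(\Omega)$, with $u(0)=u_0$. We always use it, and \eqref{EI} then extends to every $t$ by lower semicontinuity. We also check there that the weak solutions of \cite{Bra} satisfy Definition \ref{def} before the first contact.

\subsection{An existence result}

\begin{Theorem}\label{th:exist}
For every $q_0\in\mathcal Q$ and $u_0\in H(q_0)$ there are $T^*\in(0,\infty]$ and a pair $(q,u)$ which is a Leray--Hopf solution on $[0,T]$ for all $T<T^*$. If $T^*<\infty$, then $q(t)$ converges as $t\to T^*$ to a configuration in which a body touches $\partial\Omega$ or another body.
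\end{Theorem}

This is the analogue in our setting of the existence theorem of \cite{GH}. The proof is in the appendix.

\section{Main results}

We say that a weak solution on $[0,T]$ satisfies condition (S) if $d=2$, or if $d=3$ and
\[
u\in L^r(0,T;L^s(\Omega))\ \text{ with }\ \frac2r+\frac3s=1,\ 3<s\le\infty,\qquad\text{or}\qquad u\in C([0,T];L^3(\Omega)).
\]
Thus (S) is no restriction in 2D.

\begin{Theorem}\label{th:energy}
Let $(q,u)$ be a weak solution on $[0,T]$ with $u\in L^4((0,T)\times\Omega)$, which is the case under {\rm(S)}. Then $u\in C([0,T];L^2(\Omega))$ and \eqref{EI} is an equality for every $t\in[0,T]$.
\end{Theorem}

In particular every weak solution in 2D is a Leray--Hopf solution. Our principal result is the following.

\begin{Theorem}\label{th:unique}
Let $(q,u)$ be a weak solution on $[0,T]$ satisfying {\rm(S)}. Then it is the only Leray--Hopf solution with data $(q_0,u_0)$, and in 2D it is the only weak solution. More precisely, let $(\tilde q,\tilde u)$ be any Leray--Hopf solution on $[0,\tilde T]$, $\tilde T\le T$, with data $(\tilde q_0,\tilde u_0)$. The following statements hold with constants independent of $(\tilde q,\tilde u)$ and $\tilde T$.
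\begin{itemize}
\item[(i)] There are $\delta,C>0$ such that, if $\tilde q_0=q_0$ and $\|\tilde u_0-u_0\|_{L^2(\Omega)}\le\delta$, then at every time in $[0,\tilde T]$
\[
|\tilde q-q|+\sum_i|\tilde u_i-u_i|+\|\tilde u-u\|_{L^2(\F(q)\cap\F(\tilde q))}\le C\|\tilde u_0-u_0\|_{L^2(\Omega)}.
\]
\item[(ii)] For every $\eta>0$ there is $\delta>0$ such that $|\tilde q_0-q_0|+\|\tilde u_0-u_0\|_{L^2(\Omega)}\le\delta$ implies $|\tilde q-q|+\|\tilde u-u\|_{L^2(\Omega)}\le\eta$ on $[0,\tilde T]$.
\end{itemize}
\end{Theorem}

By (ii), solutions with nearby data have no contact on $[0,T]$. Our last result is uniqueness in the other direction of time.

\begin{Theorem}\label{th:back}
If $(q,u)$ is a weak solution on $[0,T]$ satisfying {\rm(S)}, then $q$ is real analytic on $(0,T)$. If two such solutions have the same state $(q,u)$ at one time in $[0,T)$, then they coincide on $[0,T]$.
\end{Theorem}

The two main theorems of \cite{Bra} correspond to Theorem \ref{th:energy} and the first assertion of Theorem \ref{th:unique} for $d=2$, $N=1$, smooth boundaries and constant finite $\alpha$.

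\section{Introduction to the proofs}\label{sec:chart}

We rewrite \eqref{weak}, near a given $q^*\in\mathcal Q$, as an autonomous equation in fixed Hilbert spaces. Replacing $S_i$ by $q_i^*(S_i)$ and $q_i$ by $q_i\circ(q_i^*)^{-1}$, we may assume that each $q_i^*$ is the identity. We write $\F,\rho,V,H$ for the objects attached to $q^*$, and we use the $L^2$ product $(\cdot,\cdot)$ to embed $V\subset H\subset V'$.

We need only the following facts about the geometry. The embedding $V\subset H$ is compact. For $w\in V$, the field $w|_\F$ has an extension $\bar w$ with $\|\bar w\|_{H^1(\R^d)}\le C\|w\|_V$, and
\begin{gather}
\|w\|_V^2\le C\big(\mathcal D_{q^*}(w,w)+\|w\|_H^2\big),\label{korn}\\
\|w\|_{L^{2s/(s-2)}(\Omega)}\le C\|w\|_H^{1-d/s}\|w\|_V^{d/s},\qquad 3\le s\le\infty.\label{GN}
\end{gather}
In case (L) these are the Rellich and extension theorems and the Korn and Gagliardo--Nirenberg inequalities on the Lipschitz set $\F$, together with $|w_i|\le C\|w\|_H$. In case (D) they are the same statements in $H^1_0(\Omega)$, since $\nabla w=\nabla w_i$ almost everywhere on $S_i$. We set
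\[
\N(v,w)=\big\|\,|v|\,|w|\,\big\|_{L^2(\Omega)}+\|v\|_H\|w\|_H\le C\|v\|_{L^4(\Omega)}\|w\|_{L^4(\Omega)}.
\]

Choose $\chi_i\in C_c^\infty(\Omega)$ with disjoint supports and $\chi_i=1$ near $S_i$, and define
\[
X_q(y)=y+\sum_i\chi_i(y)(q_i(y)-y),\qquad J_q=\det\nabla X_q,\qquad G_q=J_q^{-1}\nabla X_q.
\]
Let $\mathcal U\subset\mathcal Q$ be a small closed ball centred at $q^*$ in analytic local coordinates. We regard it as a ball of $\R^k$, $k=Nd(d+1)/2$, and call it a \emph{chart}. For $q\in\mathcal U$, $X_q$ is a diffeomorphism of $\R^d$. It equals $q_i$ near $S_i$ and the identity outside a compact subset of $\Omega$, so it maps $\F$ onto $\F(q)$. The Piola transform
\[
P_qv=(G_qv)\circ X_q^{-1}
\]
preserves divergence-free fields, and near $\partial\Omega$ and each $S_i$ it is a rigid change of frame. It is therefore an isomorphism from $V$ onto $V(q)$ and from $H$ onto $H(q)$, and it leaves the boundary term of $\mathcal D_q$ unchanged. As operators on $L^2(\Omega)$, $P_q$, its inverse and its adjoint are strongly continuous in $q$.

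If $u=P_qv$, the relations $q_i'=u_i\circ q_i$ become $q_i'=Q_iv_i$. In coordinates we write them as $q'=L_qv$, with $L_q\in\mathcal L(H,\R^k)$. For given $v$, a dot denotes the derivative with respect to $q$ in the direction $L_qv$. The field $\Lambda=\dot X_q\circ X_q^{-1}$ is smooth and linear in $v$. It equals $u_i$ near $\mathcal S_i(q)$ and vanishes near $\partial\Omega$. We define
\begin{align*}
m_q(w,\phi)&=\int_\Omega\rho_q\,P_qw\cdot P_q\phi=\int_\Omega\rho J_q\,G_qw\cdot G_q\phi,\\
a_q(w,\phi)&=\mathcal D_q(P_qw,P_q\phi),\\
b_q(v,w,\phi)&=\int_{\F(q)}P_qw\cdot\big((P_qv-\Lambda)\cdot\nabla\big)P_q\phi+\int_\Omega\rho J_q\,G_qw\cdot\dot G_q\phi.
\end{align*}
The symmetric forms $m_q$ and $a_q$ define operators $M_q\in\mathcal L(H)$ and $A_q\in\mathcal L(V,V')$.

\begin{Lemma}\label{lem:forms}
If $\mathcal U$ is small enough, then $L_q$, $M_q$, $A_q$ and the trilinear form $b_q$ on $V$ are analytic in $q$ near $\mathcal U$, for the operator norms. There are $\kappa,C>0$ such that for $q\in\mathcal U$ and $v,w,\phi\in V$,
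\begin{gather}
m_q(w,w)\ge\kappa\|w\|_H^2,\qquad a_q(w,w)+m_q(w,w)\ge\kappa\|w\|_V^2,\label{coer}\\
b_q(v,w,\phi)+b_q(v,\phi,w)=\dot m_q(w,\phi),\label{skew}\\
|b_q(v,w,\phi)|+|b_q(v,\phi,w)|\le C\N(v,w)\|\phi\|_V.\label{bbound}
\end{gather}
The form $b_{\tilde q}-b_q$ satisfies \eqref{bbound} with an additional factor $|\tilde q-q|$.
\end{Lemma}

\begin{proof}
We have $(\nabla P_qw)\circ X_q=\nabla(G_qw)(\nabla X_q)^{-1}$. After the substitution $x=X_q(y)$, the volume integrals are taken over fixed sets. Their coefficients are polynomials in $h_i$, $Q_i$, $y$, $J_q^{-1}$, the $\chi_i$ and their derivatives, multiplied by $\rho$. The boundary term does not depend on $q$. This proves analyticity. Then \eqref{coer} follows by continuity from the case $q=q^*$, that is from \eqref{korn}.

Let $u=P_qv$. The field $u-\Lambda$ is tangent to $\partial\F(q)$ in case (L). In case (D) it belongs to $H^1_0(\Omega)$ and vanishes on the bodies, where $\div\Lambda=0$. Since $P_qw\cdot P_q\phi\in W^{1,3/2}$, we may integrate by parts, over $\F(q)$ or $\Omega$ respectively:
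\[
\int_{\F(q)}(u-\Lambda)\cdot\nabla(P_qw\cdot P_q\phi)=\int_{\F(q)}(\div\Lambda)\,P_qw\cdot P_q\phi=\int_\Omega\rho\dot J_q\,G_qw\cdot G_q\phi.
\]
Here we used $\dot J_q=J_q(\div\Lambda)\circ X_q$. Adding the two terms containing $\dot G_q$ gives \eqref{skew}.

As $\|\Lambda\|_\infty+\|\dot G_q\|_\infty\le C\|v\|_H$, the Cauchy--Schwarz inequality on the fixed sets bounds $b_q(v,w,\phi)$ and its first derivatives in $q$ by $C\N(v,w)\|\phi\|_V$. The same bounds for $b_q(v,\phi,w)$ follow from \eqref{skew}.
\end{proof}

\begin{Lemma}\label{lem:equiv}
Let $q:[0,T]\to\mathcal U$ be Lipschitz with $q(0)=q_0$, and let $u=P_qv$, $u_0=P_{q_0}v_0$. Then $(q,u)$ is a weak solution if and only if $v\in L^\infty(0,T;H)\cap L^2(0,T;V)$,
\begin{equation}\label{eq}
q'=L_qv,\qquad (M_qv)'+A_qv=b_q(v,v,\cdot)\quad\text{in }L^{4/3}(0,T;V'),
\end{equation}
and $(M_qv)(0)=M_{q_0}v_0$.
\end{Lemma}

\begin{proof}
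The map $(t,y)\mapsto(t,X_{q(t)}(y))$ is bi-Lipschitz. Hence the test functions are exactly the fields $\varphi=P_q\phi$ with $\phi\in L^\infty(0,T;V)\cap H^1(0,T;H)$ vanishing near $T$. If $q'=L_qv$, the chain rule gives, in the fluid and in each body,
\[
\big(\partial_t\varphi+(\Lambda\cdot\nabla)\varphi\big)\circ X_q=G_q\phi'+\dot G_q\phi.
\]
In a body $\Lambda=u_i$, and $u_i\cdot(u_i\cdot\nabla)\varphi_i=0$ because $\nabla\varphi_i$ is skew-symmetric. So \eqref{weak} reads
\[
\int_0^T\big(-m_q(v,\phi')+a_q(v,\phi)-b_q(v,v,\phi)\big)=m_{q_0}(v_0,\phi(0)).
\]
By \eqref{GN}, $\N(v,v)\in L^{4/3}(0,T)$. Taking $\phi=\theta(t)\phi_0$ with $\theta$ smooth and $\phi_0\in V$ gives \eqref{eq} and the initial condition. Conversely, these imply the identity for $\phi$ smooth in time, and then for all $\phi$ by mollification.
\end{proof}

It follows that $M_qv$ is continuous in $V'$ and bounded in $H$, so $v$ and $u$ are weakly continuous in $L^2(\Omega)$. By a partition of unity in time, a general weak solution is characterized by weak continuity, the initial condition, and \eqref{eq} on each interval where $q$ stays in a chart. In particular weak solutions can be restricted to subintervals and concatenated.

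To obtain \eqref{eq} it is enough to use $\phi_0$ in a dense subset of $V$. In the setting of \cite{Bra}, the $\phi_0$ which are smooth on $\overline\F$ are dense. To see this, write $\phi_0|_\F=\nabla^\perp\psi$, where $\psi\in H^2(\F)$ has smooth boundary values, and solve the Dirichlet problem with $\Delta\psi$ replaced by smooth approximations. For such $\phi_0$, extending $\psi$ smoothly into the body shows that $\theta P_q\phi_0$ is a test function in the sense of \cite{Bra}. Thus the solutions of \cite{Bra} satisfy Definition \ref{def}.

The last lemma of this section allows us to return to the original variables and to change chart.

\begin{Lemma}\label{lem:compare}
Let $q,\tilde q\in\mathcal U$, $v\in V$, $\tilde v\in H$, $u=P_qv$ and $\tilde u=P_{\tilde q}\tilde v$. Then
\[
\sum_i|\tilde u_i-u_i|+\|\tilde u-u\|_{L^2(\F(q)\cap\F(\tilde q))}\le C\big(\|\tilde v-v\|_H+|\tilde q-q|\,\|v\|_V\big).
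\]
If $q$ is interior to $\mathcal U$ and to a second chart with transforms $P^\sharp$, and $\tilde q$ is close to $q$, then $\|(P^\sharp_{\tilde q})^{-1}\tilde u-(P^\sharp_q)^{-1}u\|_{L^2(\Omega)}$ satisfies the same bound.
\end{Lemma}

\begin{proof}
The transforms are uniformly bounded on $L^2$, so we may assume $\tilde v=v$. The bound on the rigid parts follows from $u_i=Q_iv_i\circ q_i^{-1}$. On $\F(q)\cap\F(\tilde q)$ we have $\tilde u-u=(P_{\tilde q}-P_q)\bar v$, and the chain rule gives $\|\partial_qP_q\bar v\|_{L^2(\R^d)}\le C\|\bar v\|_{H^1(\R^d)}$. The same argument applies to $(P_q^\sharp)^{-1}P_q$. This is the Piola transform of $(X_q^\sharp)^{-1}\circ X_q$, which maps $\F$ onto a fixed set and is independent of $q$ on the bodies.
\end{proof}

\section{Proof of Theorem \ref{th:energy}}

We use a weighted form of the Lions--Magenes lemma.

\begin{Lemma}\label{lem:LM}
Let $q:[0,T]\to\mathcal U$ be Lipschitz and $M(t)=M_{q(t)}$. If $z\in L^2(0,T;V)$ and $(Mz)'\in L^2(0,T;V')$, then $z\in C([0,T];H)$, the function $(Mz,z)$ is absolutely continuous, and
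\begin{equation}\label{chain}
(Mz,z)'=2\langle(Mz)',z\rangle-(M'z,z).
\end{equation}
\end{Lemma}

\begin{proof}
Extend $M$ and $z$ to $(-T,2T)$ by even reflection, which preserves the hypotheses. Let $z_\varepsilon=\eta_\varepsilon*z$ be a mollification in time, and consider the Friedrichs commutator
\[
r_\varepsilon=\big(Mz_\varepsilon-\eta_\varepsilon*(Mz)\big)'=M'z_\varepsilon+\int\eta_\varepsilon'(t-s)\big(M(t)-M(s)\big)z(s)\,ds.
\]
Since $M$ is Lipschitz, the maps $z\mapsto r_\varepsilon$ are uniformly bounded from $L^2(-T,2T;H)$ to $L^2(0,T;H)$. They tend to zero on the dense subspace $H^1(-T,2T;H)$, hence for every $z$. Therefore $(Mz_\varepsilon)'\to(Mz)'$ in $L^2(0,T;V')$, while $z_\varepsilon\to z$ in $L^2(0,T;V)$. Formula \eqref{chain} holds for functions smooth in time. Applied to $z_\varepsilon-z_{\varepsilon'}$, it shows that $(z_\varepsilon)$ is Cauchy in $C([0,T];H)$. We then pass to the limit in \eqref{chain} for $z_\varepsilon$.
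\end{proof}

Divide $[0,T]$ into finitely many intervals on each of which $q$ stays in a chart. If $u\in L^4((0,T)\times\Omega)$, then $\N(v,v)$ is square integrable in time, and so is $\|(M_qv)'\|_{V'}$ by \eqref{eq} and \eqref{bbound}. By Lemma \ref{lem:LM}, $v$ and $u$ are continuous in $L^2(\Omega)$, and by \eqref{skew}
\[
\mathcal E'=\tfrac12\,m_q(v,v)'=b_q(v,v,v)-a_q(v,v)-\tfrac12\dot m_q(v,v)=-\mathcal D_q(u,u).
\]
This is the energy equality. That (S) implies $u\in L^4((0,T)\times\Omega)$ is part of Lemma \ref{lem:small} below. \qed

\section{Regularity in time}

In this section $(q,u)$ is a weak solution on $[0,T]$ satisfying (S), the path $q$ stays in one chart, and $u=P_qv$. Condition (S) is used only through the next lemma.

\begin{Lemma}\label{lem:small}
For every $\varepsilon>0$ there is $g_\varepsilon\in L^2(0,T)$ such that, for almost every $t$ and all $w\in V$,
\begin{equation}\label{small}
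\N(v(t),w)\le\varepsilon\|w\|_V+g_\varepsilon(t)\|w\|_H.
\end{equation}
In particular $\N(v,v)\in L^2(0,T)$ and $u\in L^4((0,T)\times\Omega)$.
\end{Lemma}

\begin{proof}
Suppose that $v\in L^r(0,T;L^s(\Omega))$ with $2/r+d/s=1$ and $s>3$. If $d=2$, this holds with $r=s=4$ by \eqref{GN}. The inequalities of H\"older and Young and \eqref{GN} give
\[
\big\|\,|v|\,|w|\,\big\|_{L^2}\le C\|v\|_{L^s}\|w\|_H^{1-d/s}\|w\|_V^{d/s}\le\varepsilon\|w\|_V+C_\varepsilon\|v\|_{L^s}^{r/2}\|w\|_H.
\]
If $u\in C([0,T];L^3(\Omega))$, its range is compact. Hence $|v|\le K+f$, where $K$ is a constant and $\sup_t\|f(t)\|_{L^3}$ is as small as we wish, and we use $V\subset L^6(\Omega)$. The last assertion follows by taking $w=v(t)$.
\end{proof}

The following estimate takes the place of maximal regularity.

\begin{Lemma}\label{lem:reg}
We have $tv'\in L^\infty(0,T;H)\cap L^2(0,T;V)$.
\end{Lemma}

We prove it in Section \ref{sec:reg}, and record here two consequences. Since $(t\|v\|_V^2)'=\|v\|_V^2+2(v,tv')_V$ is integrable,
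\begin{equation}\label{Vbound}
v\in C((0,T];V),\qquad \|v(t)\|_V\le Ct^{-1/2}.
\end{equation}
Moreover, by \eqref{eq} and \eqref{skew}, for almost every $t$ and all $\phi\in V$,
\begin{equation}\label{strong}
m_q(v',\phi)+a_q(v,\phi)+b_q(v,\phi,v)=0.
\end{equation}

\section{Proof of Theorem \ref{th:unique}}

Choose $0=t_0<t_1<\dots<t_K=T$ such that each $q([t_j,t_{j+1}])$ lies in the interior of a chart. Fix $\delta_0>0$ so small that, whenever $|\tilde q-q|\le\delta_0$, the path $\tilde q$ lies in the same charts and Lemma \ref{lem:compare} applies at each change of chart. We assume $|\tilde q-q|\le\delta_0$ on $[0,\tilde T]$. The estimates below do not depend on $\tilde T$, and give $|\tilde q-q|\le\delta_0/2$ when the data are close enough. The assumption is therefore removed by applying them up to the first time at which $|\tilde q-q|=\delta_0$. All times below belong to $[0,\tilde T]$.

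\medskip\noindent\emph{The relative energy.} On $[t_j,t_{j+1}]$ write $u=P_qv$, $\tilde u=P_{\tilde q}\tilde v$, $\hat v=\tilde v-v$ and $\hat q=\tilde q-q$. We write $m,a,b$ for the forms at $q(t)$ and $\tilde m,\tilde a,\tilde b$ for those at $\tilde q(t)$. Set
\[
e(t)=\tilde{\mathcal E}(0)-\tilde{\mathcal E}(t)-\int_0^t\mathcal D_{\tilde q}(\tilde u,\tilde u),\qquad Z=\tfrac12\tilde m(\hat v,\hat v)+e.
\]
The defect $e$ is nonnegative and independent of the chart, and $e(0)=0$. In particular $\kappa\|\hat v\|_H^2\le2Z$. Expanding the square,
\begin{equation}\label{Z}
Z(t)=\tilde{\mathcal E}(0)-\int_0^t\mathcal D_{\tilde q}(\tilde u,\tilde u)-\tilde m(\tilde v,v)+\tfrac12\tilde m(v,v).
\end{equation}
Since $\tilde v$ is weakly continuous and $v$ is continuous in $H$, $Z$ is continuous on $[t_j,t_{j+1}]$.

By Lemma \ref{lem:reg}, $v$ is of class $H^1$ with values in $V$ away from $t=0$. For $j\ge1$ we apply the lemma from a time slightly smaller than $t_j$, which also bounds $\|v'\|_H$ and $\|v\|_V$ on $[t_j,t_{j+1}]$. As $M_{\tilde q}\tilde v$ is absolutely continuous in $V'$, the function $Z$ is absolutely continuous away from $t=0$. Equations \eqref{eq} and \eqref{skew} give
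\begin{align*}
\tilde m(\tilde v,v)'&=\tilde m(\tilde v,v')-\tilde a(\tilde v,v)+\tilde b(\tilde v,\tilde v,v),\\
\tfrac12\tilde m(v,v)'&=\tilde m(v,v')+\tilde b(\tilde v,v,v).
\end{align*}
Hence $Z'=-\tilde a(\tilde v,\hat v)-\tilde m(v',\hat v)-\tilde b(\tilde v,\hat v,v)$. Adding \eqref{strong} with $\phi=\hat v$, we obtain
\[
Z'+\tilde a(\hat v,\hat v)=(m-\tilde m)(v',\hat v)+(a-\tilde a)(v,\hat v)+(b-\tilde b)(v,\hat v,v)-\tilde b(\hat v,\hat v,v).
\]
By Lemma \ref{lem:forms}, the right-hand side is at most
\[
C|\hat q|\,\|v'\|_H\|\hat v\|_H+C|\hat q|\big(\|v\|_V+\N(v,v)\big)\|\hat v\|_V+C\N(v,\hat v)\|\hat v\|_V.
\]
We use \eqref{small} with $\varepsilon$ small, and absorb $\|\hat v\|_V^2$ by \eqref{coer} and Young's inequality. Since also $\hat q'=L_{\tilde q}\hat v+(L_{\tilde q}-L_q)v$, we arrive at
\begin{equation}\label{diff}
Z'\le g\,(Z+|\hat q|^2)+C|\hat q|\,\|v'\|_H\sqrt Z,\qquad |\hat q'|\le C\big(|\hat q|+\sqrt Z\big),
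\end{equation}
where $g=C(1+\|v\|_V^2+\N(v,v)^2+g_\varepsilon^2)$ is integrable and does not depend on $(\tilde q,\tilde u)$.

\medskip\noindent\emph{Gr\"onwall estimates.} On $[0,t_1]$ let $Z^*(t)=\max_{[0,t]}Z$. The second inequality in \eqref{diff} gives
\begin{equation}\label{qhat}
|\hat q(t)|\le C\big(|\hat q(0)|+t\sqrt{Z^*(t)}\big).
\end{equation}
As $\|v'(t)\|_H\le C/t$, the first one yields $Z'\le Cg\,(Z^*+|\hat q(0)|^2)+Ct^{-2}|\hat q(0)|^2$. We integrate from $\tau$, take the maximum in time and apply Gr\"onwall's lemma:
\begin{equation}\label{first}
Z^*(t)\le C\big(Z^*(\tau)+\tau^{-1}|\hat q(0)|^2\big),\qquad 0<\tau\le t\le t_1,
\end{equation}
with $C$ independent of $\tau$.

On the later intervals $\|v'\|_H$ is bounded, so $(Z+|\hat q|^2)'\le Cg\,(Z+|\hat q|^2)$. At a change of chart, $Z+|\hat q|^2$ is multiplied at most by a constant, by Lemma \ref{lem:compare} and because $v(t_j)\in V$. Thus
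\begin{equation}\label{later}
Z(t)+|\hat q(t)|^2\le C\big(Z^*(t_1)+|\hat q(0)|^2\big),\qquad t\ge t_1.
\end{equation}

\medskip\noindent\emph{Proof of} (i). Here $\hat q(0)=0$ and $Z(0)\le C\|\tilde u_0-u_0\|_{L^2}^2$. Let $\tau\to0$ in \eqref{first}. With \eqref{qhat} and \eqref{later} this gives
\[
\|\hat v(t)\|_H+t^{-1}|\hat q(t)|\le C\|\tilde u_0-u_0\|_{L^2(\Omega)},\qquad 0<t\le\tilde T.
\]
Lemma \ref{lem:compare} and \eqref{Vbound} now yield (i). Uniqueness is the case $\tilde u_0=u_0$.

\medskip\noindent\emph{Proof of} (ii). Consider Leray--Hopf solutions $(q^n,u^n)$ on $[0,T_n]$, $T_n\le T$, whose data converge to $(q_0,u_0)$, and let $Z_n$ be their relative energies. We claim that
\begin{equation}\label{layer}
\lim_{\tau\to0}\ \limsup_{n\to\infty}Z_n^*(\min(\tau,T_n))=0.
\end{equation}
It suffices to show that $Z_n(s_n)\to0$ along any subsequence and for any $s_n\in[0,T_n]$ tending to $0$. By \eqref{EI}, \eqref{GN} and \eqref{eq}, the $q^n$ are uniformly Lipschitz and the $(M_{q^n}v^n)'$ are bounded in $L^{4/3}$ with values in $V'$. Also $v^n(0)\to v(0)$ in $H$. So $(M_{q^n}v^n)(s_n)\to M_{q_0}v(0)$ in $V'$, and weakly in $H$ by boundedness. Since $v(s_n)\to v(0)$ in $H$, \eqref{Z} gives
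\[
\limsup_nZ_n(s_n)\le\mathcal E(0)-2\mathcal E(0)+\mathcal E(0)=0.
\]
This proves \eqref{layer}. Letting $n\to\infty$ and then $\tau\to0$ in \eqref{first}, and using \eqref{qhat} and \eqref{later}, we find that $|q^n-q|+\|v^n-v\|_H\to0$ uniformly in time. On each interval the range of $v$ is compact in $H$ and $P_q$ is strongly continuous in $q$. Therefore $\|u^n-u\|_{L^2(\Omega)}\to0$ uniformly. \qed

\section{Proof of Theorem \ref{th:back}}

Fix a time in $(0,T)$, translate it to $0$, and use a chart centred at the configuration at that time. Set $\mathbb H=\R^k\times H$, $\mathbb V=\R^k\times V$, $U=(q,v)$ and $U_0=U(0)$. By Lemma \ref{lem:reg} and \eqref{strong}, on an open interval $I\ni0$,
\begin{equation}\label{abstract}
U\in H^1(I;\mathbb V)\cap W^{1,\infty}(I;\mathbb H),\qquad \mathbb M(U)U'+\mathbb A(U)=0,
\end{equation}
where
\[
\mathbb M(q,v)=\operatorname{diag}(\Id,M_q),\qquad \mathbb A(q,v)=\big(-L_qv,\ A_qv+b_q(v,\cdot,v)\big).
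\]
These maps are analytic from a neighbourhood of $U_0$ in $\mathbb V$ to $\mathcal L(\mathbb H)$ and $\mathbb V'$. We shrink $I$ so that $\|U-U_0\|_{\mathbb V}$ is less than half the radius of convergence of their power series at $U_0$. We shall prove that $U$ is analytic near $0$ with values in $\mathbb V$.

Write $\Delta_hf=f(\cdot+h)-f$. For $0<\sigma<1$ and a Banach space $B$, the space $H^\sigma(\R;B)$ has the squared norm $\|f\|_{L^2}^2+\int_\R|h|^{-1-2\sigma}\|\Delta_hf\|_{L^2}^2\,dh$. For Hilbert spaces this agrees with the Fourier definition, which we use for all $\sigma$. Recall that $H^1\subset H^{3/4}\subset C_b$, so that bounded bilinear products preserve $H^{3/4}$. Multiplication by an operator-valued $K\in H^{3/4}$ is thus bounded on the Hilbert-valued spaces $L^2$ and $H^{3/4}$, and by interpolation on $H^{1/4}$, with norm at most $C\|K\|_{H^{3/4}}$. We work in
\[
\mathcal X=H^{3/4}(\R;\mathbb V)\cap H^{5/4}(\R;\mathbb H),\qquad \mathcal Y=H^{3/4}(\R;\mathbb V')+H^{1/4}(\R;\mathbb H).
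\]

\begin{Claim}\label{cl:iso}
For $\mu$ large, $\mathbb L=\mathbb M(U_0)(\partial_t+\mu)+d\mathbb A(U_0)$ is an isomorphism from $\mathcal X$ onto $\mathcal Y$.
\end{Claim}

\begin{proof}
The operator is clearly bounded. For $z=(\ell,w)\in\mathbb V$, Lemma \ref{lem:forms} gives
\[
\langle d\mathbb A(U_0)z,z\rangle\ge a_{q(0)}(w,w)-C\big(|\ell|+\|w\|_{L^4}\big)\|z\|_{\mathbb V}.
\]
By \eqref{GN} and \eqref{coer}, $\mu\mathbb M(U_0)+d\mathbb A(U_0)$ is coercive on $\mathbb V$ for $\mu$ large. In the complexified spaces, for $\xi\in\R$, $f_1\in\mathbb V'$ and $f_2\in\mathbb H$, the Lax--Milgram lemma gives a unique solution of
\[
(i\xi+\mu)\mathbb M(U_0)z+d\mathbb A(U_0)z=f_1+f_2.
\]
We pair with $z$ and take first the real part and then the imaginary part. Since $\mathbb M(U_0)$ is symmetric and coercive on $\mathbb H$, we get
\[
\|z\|_{\mathbb V}^2+(1+|\xi|)\|z\|_{\mathbb H}^2\le C\big(\|f_1\|_{\mathbb V'}^2+(1+|\xi|)^{-1}\|f_2\|_{\mathbb H}^2\big).
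\]
Multiply by $(1+|\xi|)^{3/2}$, integrate in $\xi$ and use Plancherel's theorem.
\end{proof}

We fix such a $\mu$. Let $\zeta\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$, with $0\le\zeta\le1$, and let $\zeta_\delta=\zeta(\cdot/\delta)$.

\begin{Claim}\label{cl:small}
As $\delta\to0$, $\zeta_\delta U'\to0$ in $H^{1/4}(\R;\mathbb H)$, and $\zeta_\delta(K-K(0))\to0$ in $H^1(\R;B)$ for every $K\in H^1(I;B)$. In particular $\zeta_\delta U\in\mathcal X$ for small $\delta$.
\end{Claim}

\begin{proof}
The assertion on $K$ follows from $\|K(t)-K(0)\|\le(2\delta)^{1/2}\|K'\|_{L^2(-2\delta,2\delta)}$ for $|t|\le2\delta$. Next apply $\Delta_h$ to the equation in \eqref{abstract} and pair with $\Delta_hU'$. As $\mathbb M(U)$ is Lipschitz in time and $U'$ is bounded in $\mathbb H$,
\[
\|\Delta_hU'\|_{\mathbb H}^2\le C\|\Delta_h\mathbb A(U)\|_{\mathbb V'}\|\Delta_hU'\|_{\mathbb V}+C|h|.
\]
Since $\mathbb A(U)\in H^1(I;\mathbb V')$ and $U'\in L^2(I;\mathbb V)$, the integral of the right-hand side over a compact subinterval of $I$ is $O(|h|)$. Using again that $U'$ is bounded in $\mathbb H$, we deduce
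\[
\|\zeta_\delta U'\|^2_{L^2(\R;\mathbb H)}\le C\delta,\qquad \|\Delta_h(\zeta_\delta U')\|_{L^2(\R;\mathbb H)}^2\le C\min(|h|,\delta).
\]
Therefore $\|\zeta_\delta U'\|_{H^{1/4}}^2\le C\delta^{1/2}$.
\end{proof}

Let $\theta=\zeta_{\delta/2}$. For $(\lambda,z)$ near $0$ in $\R\times\mathcal X$, set $W=U+e^{\mu t}z$ and
\[
\Phi(\lambda,z)=(1-\zeta_\delta)\mathbb Lz+\zeta_\delta e^{-\mu t}\big(\mathbb M(W)W'+(1+\lambda\theta')\mathbb A(W)\big).
\]
Only the values of $W$ on the support of $\zeta_\delta$ matter. We may therefore multiply $W-U_0$ by a fixed cut-off $\zeta_{\delta_1}$, with $2\delta\le\delta_1$, and regard it as an element of $\mathcal X$. If $\mathbb G_j$ is the $j$-linear term of the power series of $\mathbb M$ or $\mathbb A$, with $j\ge1$, then, for complex-valued $W$ as well,
\[
\|\mathbb G_j(W-U_0,\dots,W-U_0)\|_{H^{3/4}}\le j\|\mathbb G_j\|\,\|W-U_0\|_{L^\infty(\R;\mathbb V)}^{j-1}\|W-U_0\|_{H^{3/4}(\R;\mathbb V)}.
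\]
The series therefore converge uniformly for $z$ in a complex neighbourhood of $0$. By the product estimates above, $\Phi$ is analytic with values in $\mathcal Y$.

By \eqref{abstract}, $\Phi(0,0)=0$, and
\begin{align*}
d_z\Phi(0,0)z-\mathbb Lz={}&\zeta_\delta\big(\mathbb M(U)-\mathbb M(U_0)\big)(z'+\mu z)\\
&+\zeta_\delta\big(d\mathbb A(U)-d\mathbb A(U_0)\big)z+\big(d\mathbb M(U)z\big)\zeta_\delta U'.
\end{align*}
By Claim \ref{cl:small} and the product estimates, the norm of this operator from $\mathcal X$ to $\mathcal Y$ tends to zero with $\delta$. By Claim \ref{cl:iso} we can fix $\delta$ so that $d_z\Phi(0,0)$ is invertible. The analytic implicit function theorem shows that the zeros of $\Phi$ near $(0,0)$ form the graph of an analytic function of $\lambda$.

For small real $\lambda$, define
\[
z_\lambda(t)=e^{-\mu t}\big(U(t+\lambda\theta(t))-U(t)\big),
\]
extended by zero outside $(-\delta,\delta)$. Then $(1-\zeta_\delta)\mathbb Lz_\lambda=0$, and the chain rule in \eqref{abstract} gives $\Phi(\lambda,z_\lambda)=0$. Composition with $t\mapsto t+\lambda\theta(t)$ is uniformly bounded on $L^2$ and $H^2$, hence on $H^\sigma$ for $0\le\sigma\le2$. By density it converges strongly to the identity as $\lambda\to0$. Applying this to $\zeta_\delta U$, we see that $z_\lambda\to0$ in $\mathcal X$. So $\lambda\mapsto z_\lambda$ is analytic near $0$, and so is $U(\lambda)=U_0+z_\lambda(0)$.

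We return to the original time variable and consider two solutions satisfying (S) which agree at some time in $[0,T)$. By Theorems \ref{th:energy} and \ref{th:unique} they agree at all later times. By continuity there is a smallest $t_*<T$ such that they agree on $[t_*,T]$. Suppose $t_*>0$. In a chart centred at their common configuration at $t_*$, both solutions are analytic near $t_*$, and they agree to the right of $t_*$. They then agree in a neighbourhood of $t_*$, a contradiction. Hence $t_*=0$. \qed

\section{Proof of Lemma \ref{lem:reg}}\label{sec:reg}

We regard $q$ as given, so that $M(t)=M_{q(t)}$ and $A(t)=A_{q(t)}$ are Lipschitz in time. By \eqref{eq} and \eqref{skew}, $v$ solves
\begin{equation}\label{linear}
(Mz)'-M'z+Az=f,\qquad z(0)=z_0,
\end{equation}
with $z_0=v_0$ and $f=-b_q(v,\cdot,v)$. By \eqref{bbound} and Lemma \ref{lem:small}, $f\in L^2(0,T;V')$. We first study \eqref{linear} for general data, and then use the dependence of $f$ on $v$. For $0<\tau\le T$ we write
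\[
E=L^\infty(0,\tau;H)\cap L^2(0,\tau;V),\qquad F=L^2(0,\tau;V').
\]

\subsection{The linear problem}

\begin{Lemma}\label{lem:linear}
For $z_0\in H$ and $f\in F$, problem \eqref{linear} has a unique solution $z\in E$, and
\begin{equation}\label{lin0}
\|z\|_E\le C\big(\|z_0\|_H+\|f\|_F\big).
\end{equation}
If in addition $tf'\in F$, then $tz'\in E$ and
\begin{equation}\label{lin1}
\|tz'\|_E\le C\big(\|z_0\|_H+\|f\|_F+\|tf'\|_F\big).
\end{equation}
The constant depends only on $T$, the chart and the Lipschitz constant of $q$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:LM}, any solution in $E$ is continuous in $H$ and satisfies
\[
(Mz,z)'+2\langle Az,z\rangle=(M'z,z)+2\langle f,z\rangle.
\]
With \eqref{coer} and Gr\"onwall's lemma this gives \eqref{lin0} and uniqueness.

Let $V_n$ be increasing finite-dimensional subspaces of $V$ with dense union. Let $z_n\in H^1(0,\tau;V_n)$ solve
\[
(Mz_n',\phi)+\langle Az_n,\phi\rangle=\langle f,\phi\rangle\qquad\text{for }\phi\in V_n,
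\]
with $z_n(0)$ the orthogonal projection in $H$ of $z_0$ onto $V_n$. The $z_n$ satisfy \eqref{lin0}, and a weak-$*$ limit solves \eqref{linear}.

Suppose $tf'\in F$. Then $tf\in H^1(0,\tau;V')$, and it vanishes at $t=0$ because $f\in F$. The function $y_n=tz_n'$ satisfies $(My_n,\phi)=\langle tf-tAz_n,\phi\rangle$ for $\phi\in V_n$. Hence $y_n\in H^1(0,\tau;V_n)$ and $y_n(0)=0$, and differentiation gives
\[
\big((My_n)',\phi\big)+\langle Ay_n,\phi\rangle=\langle f+tf'-(A+tA')z_n,\phi\rangle\qquad\text{for }\phi\in V_n.
\]
Only first derivatives of $M$ and $A$ occur here. We take $\phi=y_n$ and use \eqref{chain}, \eqref{coer}, the bound \eqref{lin0} for $z_n$ and Gr\"onwall's lemma. This bounds $\|y_n\|_E$ by the right-hand side of \eqref{lin1}, and we let $n\to\infty$.
\end{proof}

\subsection{Dilations in time}\label{sec:dil}

We cannot apply \eqref{lin1} to $v$ directly, since $tf'$ contains $tv'$, whose norm is not yet known to be finite. We use moduli of continuity instead. For $0\le\sigma\le1$ let $(\Gamma_\sigma z)(t)=z(e^{-\sigma}t)$. These operators have norm at most $2$ on $E$, $F$ and $L^2(0,\tau)$. With $f=-b_q(v,\cdot,v)$ and $0<h\le1$, consider the finite quantities
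\[
\omega(h)=\sup_{0\le\sigma\le h}\|\Gamma_\sigma v-v\|_E,\qquad \nu(h)=\sup_{0\le\sigma\le h}\|\Gamma_\sigma f-f\|_F.
\]
In what follows $C$ may depend on the solution, but not on $h$, $\tau$ or $\varepsilon$.

We first bound $\omega$ by $\nu$. Set
\[
f_h(t)=\frac1h\int_0^h\Gamma_\sigma f(t)\,d\sigma=\frac1h\int_{e^{-h}t}^tf(s)\,\frac{ds}s.
\]
Then $tf_h'=(f-\Gamma_hf)/h$, so that
\[
\|f_h\|_F\le2\|f\|_F,\qquad \|f-f_h\|_F\le\nu(h),\qquad \|tf_h'\|_F\le\nu(h)/h.
\]
Let $v_h$ solve \eqref{linear} with data $v_0$ and $f_h$. Lemma \ref{lem:linear} gives
\[
\|v-v_h\|_E\le C\nu(h),\qquad \|tv_h'\|_E\le C\big(1+\nu(h)/h\big).
\]
Since $\Gamma_\sigma v_h-v_h=-\int_0^\sigma\Gamma_s(tv_h')\,ds$, it follows that
\begin{equation}\label{omega}
\omega(h)\le3\|v-v_h\|_E+2h\|tv_h'\|_E\le C\nu(h)+Ch.
\end{equation}

We next bound $\nu$ by $\omega$. With $w=\Gamma_\sigma v-v$ and $q^\sigma=\Gamma_\sigma q$,
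\[
f-\Gamma_\sigma f=(b_{q^\sigma}-b_q)(v,\cdot,v)+b_{q^\sigma}(\Gamma_\sigma v,\cdot,w)+b_{q^\sigma}(w,\cdot,v).
\]
We have $|q^\sigma-q|\le C\sigma$. By Lemma \ref{lem:forms}, and by \eqref{small} at the times $t$ and $e^{-\sigma}t$,
\[
\|f-\Gamma_\sigma f\|_{V'}\le C\sigma\N(v,v)+C\varepsilon\|w\|_V+C(g_\varepsilon+\Gamma_\sigma g_\varepsilon)\|w\|_H.
\]
Taking the norm in $L^2(0,\tau)$, we obtain
\begin{equation}\label{nu}
\nu(h)\le Ch+C\big(\varepsilon+\|g_\varepsilon\|_{L^2(0,\tau)}\big)\omega(h).
\end{equation}

We choose first $\varepsilon$ and then $\tau$ so small that \eqref{omega} and \eqref{nu} give $\omega(h)\le Ch+\frac12\omega(h)$. As $\omega(h)$ is finite, $(v-\Gamma_hv)/h$ is bounded in $E$. It converges to $tv'$ in distributions as $h\to0$, so $tv'\in E$.

Finally, the same argument applies with any initial time $s$. By absolute continuity of $\int g_\varepsilon^2$, one value of $\tau$ works for all $s\in[0,T-\tau]$. Thus
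\[
(t-s)v'\in L^\infty(s,s+\tau;H)\cap L^2(s,s+\tau;V)
\]
for all such $s$. Finitely many of the intervals $[s+\tau/2,s+\tau]$ cover $[\tau/2,T]$, and Lemma \ref{lem:reg} follows. \qed

\appendix
\section*{Appendix A. Proof of Theorem \ref{th:exist}}

Let $q_0$ belong to the ball concentric with a chart $\mathcal U$ and of half its radius, and let $v_0=P_{q_0}^{-1}u_0$. With $V_n$ as in the proof of Lemma \ref{lem:linear}, we solve the ordinary differential system
\[
(q^n)'=L_{q^n}v^n,\qquad m_{q^n}(v^n,\phi)'+a_{q^n}(v^n,\phi)=b_{q^n}(v^n,v^n,\phi)\quad\text{for }\phi\in V_n,
\]
where $v^n(t)\in V_n$, $q^n(0)=q_0$, and $v^n(0)$ is the projection of $v_0$. By \eqref{skew},
\begin{equation}\label{galerkin}
\tfrac12m_{q^n}(v^n,v^n)'+a_{q^n}(v^n,v^n)=0.
\end{equation}
This bounds $\|v^n\|_H$ and $|(q^n)'|$. The solutions therefore exist, with $q^n\in\mathcal U$, on an interval $[0,\tau]$ depending only on the chart and on an upper bound for $\mathcal E(0)$. The $v^n$ are bounded in $L^\infty(0,\tau;H)\cap L^2(0,\tau;V)$.

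For $\phi\in V_j$ and $n\ge j$, the functions $m_{q^n}(v^n,\phi)$ are bounded in $W^{1,4/3}(0,\tau)$. By Ascoli's theorem and a diagonal argument, along a subsequence $q^n\to q$ uniformly, $v^n(t)\rightharpoonup v(t)$ in $H$ for every $t$, and $v^n\rightharpoonup v$ in $L^2(0,\tau;V)$. As $H\subset V'$ is compact, $v^n\to v$ in $L^2(0,\tau;V')$. The inequality $\|w\|_H^2\le\|w\|_V\|w\|_{V'}$ and \eqref{GN} improve this to convergence in $L^2(0,\tau;L^4(\Omega))$. By Lemma \ref{lem:forms} we can pass to the limit and obtain \eqref{eq} with the initial condition. Integrating \eqref{galerkin} and using lower semicontinuity gives \eqref{EI} for every $t\in[0,\tau]$.

We now restart from the final state and repeat. At each step we choose a Leray--Hopf solution whose duration is at least half the supremum of the possible durations not exceeding $1$. The concatenation is a Leray--Hopf solution on every $[0,T]$ with $T<T^*$, where $T^*$ is the sum of the durations. Since $\int_{S_i}\rho_i|q_i'|^2\le2\mathcal E(0)$, the path $q$ is Lipschitz on $[0,T^*)$. If $T^*<\infty$, it therefore has a limit at $T^*$. Were this limit in $\mathcal Q$, a chart centred there would bound the durations of all late steps from below, a contradiction. \qed

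\end{document}
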